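\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\alg}{\textsc{Alg}_{\mathrm{double}}}

\title{Incremental Flows in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to build a network edge by edge so that, for every budget, the part built so far carries almost as much $s$-$t$-flow as the best network of that cost. Previous guarantees for classical flows lose the ratio between the largest and the smallest capacity, and those for potential-based flows are confined to parallel edges. We show that every undirected network, with arbitrary costs, capacities and resistances, has a construction order that is optimal up to an absolute constant factor as soon as the optimum exceeds a constant multiple of what a single edge can carry. This holds for classical flows and for potential-based flows under a given potential difference, and a start-up phase of this kind is unavoidable. The proof rests on a new structural theorem: if no edge carries more than half of an acyclic flow, then one can delete a constant fraction of the cost and keep a constant fraction of the flow. For potential-based flows whose capacities in $[1,M]$ can be met only by switching edges off, we show that the best competitive ratio on $s$-$t$-planar networks is $\Theta(M)$.
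\end{abstract}

\section{Introduction}\label{sec:intro}

Gas networks, water networks and power grids grow over decades, and they have to be useful long before they are finished. The best network for a small budget may have little in common with the best network for a large one. This paper asks whether a single construction plan can nevertheless be good for all budgets.

We use the model of Disser, Klimm, Lutz, and Weckbecker~\cite{DKLW}. Let $G=(V,E)$ be an undirected graph, possibly with parallel edges, with terminals $s\neq t$. The \emph{weight} $w(e)\geq 0$ of an edge is its construction cost, so edges of weight zero represent infrastructure that already exists. We write $w(S):=\sum_{e\in S}w(e)$. A monotone objective $f\colon 2^E\to\R_{\geq0}$ measures how much flow a set of edges can carry. For a budget $C\geq0$, let
\begin{equation}\tag{P}
f^*(C):=\max\{f(S)\mid S\subseteq E,\ w(S)\leq C\},
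\end{equation}
and fix a set $S^*(C)$ that attains the maximum. An \emph{incremental solution} is an ordering $\pi$ of $E$, and $\pi(C)$ denotes its longest prefix of weight at most $C$. The solution is \emph{$\rho$-competitive} if $f^*(C)\leq\rho f(\pi(C))$ for all $C\geq0$.

Two obstacles to competitiveness are identified in~\cite{DKLW}. Edges can be \emph{complementary}, because a path is worthless until it is complete. They can also be \emph{heterogeneous}, because one edge may carry far more than another. The general theory in~\cite{DKLW} excludes the first obstacle by assuming that $f$ is fractionally subadditive, which limits its application to potential-based flows to networks of parallel edges. Classical flows in general graphs are treated there by counting edge-disjoint paths. For capacities in $[1,M]$, this gives a competitive ratio of $2M$, and a lower bound of $M$ is shown as well.

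That lower bound, however, concerns the moment at which the optimum consists of a single path. It leaves open whether the two obstacles matter once the network is large compared with any one of its edges. We show that they then cost only a constant factor, for both of the following objectives.

To describe them, fix an arbitrary orientation of the edges. A \emph{flow} is a vector $x\in\R^E$ that satisfies flow conservation outside of $\{s,t\}$, and its value $\val(x)$ is the net outflow of $s$. It is \emph{acyclic} if it does not send a positive amount around any cycle. For $p\in\R^V$ and $e=(a,b)$, let $\Delta_ep:=p_a-p_b$. Flow conservation implies
\begin{equation}\label{eq:pairing}
\sum_{e\in E}x_e\,\Delta_ep=\val(x)\,(p_s-p_t).
\end{equation}

\begin{example}[Classical flows]\label{ex:classical}
Each edge has a capacity $u(e)>0$, and $f(S)$ is the largest value of a flow $x$ that vanishes outside of $S$ and satisfies $|x_e|\leq u(e)$ for all $e$. We set $M:=\max\{u(e)\mid w(e)>0\}$.
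\end{example}

\begin{example}[Potential-based flows]\label{ex:potential}
Each edge has a \emph{characteristic} $\phi_e\colon\R\to\R$ that is continuous, odd, non-decreasing, and concave on $\R_{\geq0}$. The standard choice is $\phi_e(d)=\sgn(d)\,|d/\beta(e)|^{1/r}$ for a resistance $\beta(e)>0$, with $r=1$ for electrical flows, $r=1.852$ for water, and $r=2$ for gas; see Gro{\ss} et al.~\cite{GPSSS}. Truncating $\phi_e$ at $\pm u(e)$ models a valve that enforces a capacity.

The potential difference between the terminals is given, and we normalize it to $1$. An \emph{equilibrium} of $T\subseteq E$ is a vector $p\in[0,1]^V$ with $p_s=1$ and $p_t=0$ such that $x_e:=\phi_e(\Delta_ep)$ for $e\in T$, and $x_e:=0$ otherwise, defines a flow. An equilibrium is obtained by minimizing the convex function $\sum_{e\in T}\int_0^{\Delta_ep}\phi_e$. Its flow is unique: for two equilibria $p,p'$, the terms $(x_e-x'_e)(\Delta_ep-\Delta_ep')$ are non-negative and sum to zero by~\eqref{eq:pairing}. We let $f(S)$ be the largest value of the equilibrium flow of a set $T\subseteq S$, and we set $M:=\max\{\phi_e(1)\mid w(e)>0\}$.
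\end{example}

In both examples, $M$ is the most that one new edge can carry. No lower bound on capacities or characteristics is assumed. We denote by $v_0$ the smallest positive value of $f^*$, and assume that $v_0$ and $M$ exist, since the problem is trivial otherwise.

\subsection{Our results}

Our main result determines the best competitive ratio for both objectives up to an absolute constant. As in~\cite{DKLW}, we do not restrict the running time needed to find a solution.

\begin{theorem}\label{thm:main}
There is an absolute constant $\rho$ such that every instance of Example~\ref{ex:classical} or Example~\ref{ex:potential} has an incremental solution $\pi$ with
\[
f^*(C)\leq\rho\,\max\{M,\ f(\pi(C))\}\quad\text{for all }C\geq0.
\]
This solution is $\rho\max\{1,M/v_0\}$-competitive. For all $0<v_0\leq M$, there are instances in which no solution is better than $(M/v_0)$-competitive.
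\end{theorem}

Thus, $\pi$ loses at most the factor $\rho$ at every budget with $f^*(C)>\rho M$. When an existing network is extended, the start-up phase disappears altogether.

\begin{corollary}
If the edges of weight zero can carry a flow of value $M$, then there is a $\rho$-competitive incremental solution.
\end{corollary}

The algorithm behind Theorem~\ref{thm:main} simply doubles the budget. The difficulty is to show that a constant factor in the budget changes the optimum by at most a constant factor. This follows from a statement about a single flow, which is the core of the paper.

\begin{theorem}[Thinning]\label{thm:thinning}
Let $\eps:=2^{-25}$. Let $x$ be an acyclic flow of value $F>0$ in an undirected graph with weights $w\geq0$, and suppose that $|x_e|\leq F/2$ whenever $w(e)>0$. Then there are a set $D\subseteq E$ with $w(D)\geq\eps\,w(E)$ and a flow $y$ of value $\eps F$ such that $y_e=0$ for all $e\in D$ and $|y_e|\leq|x_e|$ for all $e\in E$.
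\end{theorem}

If all edges carry the same amount, the theorem is immediate, because $x$ splits into edge-disjoint paths and we can keep the cheaper half. This argument breaks down when the amounts differ. For instance, join $s$ to vertices $a_1,\dots,a_k$ and $t$ to vertices $b_1,\dots,b_k$ by edges that carry $1$, and let every edge $a_ib_j$ carry $1/k$. The flow has value $k$, but edge-disjoint paths carry at most $1$ in total, and for large $k$ a random half of the paths is likely to touch all edges at $s$ and $t$. Deleting edges at random fails too, since it disconnects long networks. In general, the amounts can range over arbitrarily many orders of magnitude, and our constant depends neither on this range nor on the size of the graph.

Finally, we consider the variant of potential-based flows studied in~\cite{DKLW}. There, the potential difference is unbounded and there are no valves, so capacities can be met only by lowering the potential difference and by switching edges off. We call these \emph{switched flows}. A graph is \emph{$s$-$t$-planar} if it remains planar after adding an edge between $s$ and $t$. This class contains all two-terminal series-parallel networks.

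\begin{theorem}\label{thm:planar}
For switched flows with a power-law potential loss and capacities in $[1,M]$, the best competitive ratio on $s$-$t$-planar graphs lies in $[M,21M]$.
\end{theorem}

The results have three limitations. Our constant in Theorem~\ref{thm:main} is enormous, of the order $2^{2^{32}}$, since the proof iterates Theorem~\ref{thm:thinning}. The flow $y$ may use edges against the direction of $x$, so directed networks are not covered. Switched flows on general graphs also remain open.

In Section~\ref{sec:ub}, we derive the upper bound from Theorem~\ref{thm:thinning}, which we prove in Section~\ref{sec:thinning}. Section~\ref{sec:lb} contains the lower bound, and Section~\ref{sec:planar} treats switched flows.

\subsection{Related Work}

The closest work is~\cite{DKLW}. It bounds the competitive ratio by $\max\{3.293\sqrt M,2M\}$ for fractionally subadditive objectives with singleton values in $[1,M]$, and thereby for switched flows on parallel edges. Its bound of $2M$ for classical flows, which is stated for directed graphs, uses an algorithm that Kalinowski et al.~\cite{KMS} designed for maximizing the sum of the flow values over time. Hartline and Sharp~\cite{HS} studied flows that grow under a prescribed sequence of capacities.

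Under a growing cardinality constraint, Bernstein et al.~\cite{BDGH} obtained a ratio of $2.618$ for accountable objectives, and Disser et al.~\cite{DKSW} proved a lower bound of $2.246$. Disser and Weckbecker~\cite{DW} gave competitive solutions for a larger class that includes subadditive objectives, and Bienkowski et al.~\cite{BBBCDL} achieved a ratio of $1.373$ for submodular ones. In all of these classes, a set of positive value contains a single element of positive value, which is false for flows. Doubling is a standard technique in this area; see, e.g., Lin et al.~\cite{LNRW}.

For a fixed budget or demand, Chakrabarty et al.~\cite{CCKK} showed that the natural relaxations of capacitated network design have large integrality gaps even for a single pair of terminals. Chan et al.~\cite{CLSWZ} gave a constant-factor approximation for minimizing the $s$-$t$ effective resistance under unit costs and unit resistances. Their analysis compares two budgets by scaling a convex relaxation. B\"orner et al.~\cite{BKLPSS} derived valid inequalities for the design of potential-based networks with bounded potentials.

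Theorem~\ref{thm:thinning} is reminiscent of cut sparsification by Bencz\'ur and Karger~\cite{BK} and of the partition theorem of Marcus, Spielman, and Srivastava~\cite{MSS}. These results remove edges that are dispensable locally, in the sense of high strength or small effective resistance. We assume only that edges are small relative to the total flow.

Our proof borrows some known tools. Well-linked sets go back to R\"acke~\cite{Raecke}, and Chuzhoy~\cite{Chuzhoy} used the fact that contracting them preserves cuts up to a constant factor. We obtain such sets by a trimming step in the spirit of Saranurak and Wang~\cite{SW}. We also use randomly shifted grids as in Arora~\cite{Arora} and, in Section~\ref{sec:planar}, face potentials as in Hassin~\cite{Hassin}.

\section{Upper bound}\label{sec:ub}

Algorithm $\alg$ first adds all edges of weight zero. If $f^*$ is not constant, let $C_1>0$ be the smallest budget with $f^*(C_1)>f^*(0)$. The algorithm then adds the missing edges of $S^*(C_1),S^*(2C_1),S^*(4C_1),\dots$, one set after the other, until it has dealt with a budget of at least $w(E)$. All remaining edges come last. We denote the resulting order by $\pi$.

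\begin{lemma}\label{lem:doubling}
For every monotone objective and every $C$ with $f^*(C)>0$, we have
\[
f(\pi(C))\geq\max\{v_0,\ f^*(C/4)\}.
\]
\end{lemma}

\begin{proof}
If $f^*(C)=f^*(0)$, then $\pi(C)$ is optimal. Otherwise $C\geq C_1$, and we let $i\geq0$ be maximal with $(2^{i+1}-1)C_1\leq C$. The sets for the budgets $C_1,\dots,2^iC_1$ together have weight at most $C$, so $f(\pi(C))\geq f^*(2^iC_1)\geq v_0$. By the choice of $i$, we have $2^iC_1>C/4$.
\end{proof}

To compare $f^*(C/4)$ with $f^*(C)$, we translate Theorem~\ref{thm:thinning} to our two objectives.

\begin{lemma}\label{lem:step}
Let $f$ be as in Example~\ref{ex:classical} or Example~\ref{ex:potential}, and let $F:=f(S)>0$ satisfy $F\geq2M$. Then there is a set $S'\subseteq S$ with $w(S')\leq(1-\eps)w(S)$ and $f(S')\geq\eps^2F/4$.
\end{lemma}

\begin{proof}
For classical flows, apply Theorem~\ref{thm:thinning} to an acyclic maximum flow in $(V,S)$, and let $S':=S\setminus D$.

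For potential-based flows, let $T\subseteq S$ have an equilibrium $p$ whose flow $x$ has value $F$. This flow is acyclic because it runs from higher to strictly lower potentials. Moreover, $|x_e|\leq\phi_e(1)\leq F/2$ whenever $w(e)>0$. Let $D$ and $y$ be given by Theorem~\ref{thm:thinning} for the graph $(V,T)$, and let $S':=T\setminus D$. Let $q$ be an equilibrium of $S'$ with flow $x'$. By~\eqref{eq:pairing},
\[
\eps F=\sum_{e\in S'}y_e\,\Delta_eq\leq\sum_{e\in S'}|x_e|\,|\Delta_eq|.
\]
Set $\lambda:=\eps/2$. If $|\Delta_eq|\leq\lambda|\Delta_ep|$, then the term of $e$ on the right is at most $\lambda x_e\Delta_ep$. Otherwise, monotonicity and concavity give $|x'_e|\geq\phi_e(\lambda|\Delta_ep|)\geq\lambda|x_e|$, and the term is at most $x'_e\Delta_eq/\lambda$. All products $x_e\Delta_ep$ and $x_e'\Delta_eq$ are non-negative, so~\eqref{eq:pairing} yields $\eps F\leq\lambda F+\val(x')/\lambda$. Hence $f(S')\geq\val(x')\geq\eps^2F/4$.
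\end{proof}

We can now prove the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ub}
Let $k:=2/\eps$ and $\rho:=2(4/\eps^2)^k$. For both objectives, $\alg$ satisfies $f^*(C)\leq\rho\max\{M,f(\pi(C))\}$ for all $C\geq0$, and it is $\rho\max\{1,M/v_0\}$-competitive.
\end{theorem}

\begin{proof}
Suppose that $f^*(C)>\rho M$. Starting from $S^*(C)$, we can apply Lemma~\ref{lem:step} $k$ times in a row, because the value never drops below $2M$. We obtain a set of weight at most $(1-\eps)^kC\leq e^{-2}C\leq C/4$ and of value at least $f^*(C)/\rho$. By Lemma~\ref{lem:doubling}, $f(\pi(C))\geq f^*(C)/\rho$.

If $0<f^*(C)\leq\rho M$, then Lemma~\ref{lem:doubling} gives $f^*(C)\leq\rho(M/v_0)f(\pi(C))$.
\end{proof}

\section{Thinning a flow}\label{sec:thinning}

In this section, we prove Theorem~\ref{thm:thinning}. We first cut the network into a sequence of windows. Each window is just long enough to contain a \emph{hub}, which is a set that behaves like a single vertex. By minimality, the window also has an expensive part that a constant fraction of the flow avoids. If we delete this part, the hub is destroyed, and the flow has to jump over it along the paths that avoid the deletion. These jumps can have all lengths, and the jumps of any one length may carry very little. The second step is therefore a lemma on intervals, which combines jumps of all lengths into a flow of constant value.

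\subsection{Windows and hubs}

Scale $x$ to value $1$. Edges without flow can be put into $D$, so we discard them together with isolated vertices. We may assume $w(E)>0$. Orient all edges along the flow, so that $0<x_e\leq1$. We then modify the graph in three steps.
\begin{enumerate}
\item Replace every edge with $x_e>1/2$ by two parallel edges that each carry $x_e/2$. All these edges have weight zero.
\item Join the sink to a new vertex by two edges of weight zero and flow $1/2$. From now on, $t$ denotes the new vertex.
\item Number the vertices $0,\dots,n$ in topological order. Subdivide each edge from $i$ to $j$ into $j-i$ pieces, and put its whole weight on one of them.
\end{enumerate}
A solution for the modified graph yields one for the original graph, in which we delete an edge of positive weight if its weighted piece is deleted.

The modified graph consists of layers $L_0,\dots,L_n$, where $L_0=\{s\}$, $L_n=\{t\}$, and $L_{n-1}$ is a single vertex. The set $E_j$ of edges from $L_{j-1}$ to $L_j$ carries a total flow of $1$, and $E=E_1\cup\dots\cup E_n$. All edges satisfy $x_e\leq1/2$, and $w(E_n)=0$. By path decomposition, there is a random directed $s$-$t$-path $P$ with $\Pr[e\in P]=x_e$ for all $e$.

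Cuts are undirected throughout. We write $x(A,B)$ for the total flow on the edges between disjoint vertex sets $A$ and $B$, and $\delta(U)$ for the set of edges with exactly one endpoint in $U$. By the max-flow min-cut theorem, it suffices to find a set $D$ with $w(D)\geq\eps w(E)$ such that
\begin{equation}\label{eq:goal}
x(\delta(U)\setminus D)\geq\eps\quad\text{for all }U\subseteq V\text{ with }s\in U\text{ and }t\notin U.
\end{equation}

A \emph{window} is a set $W=L_a\cup\dots\cup L_b$ with $1\leq a\leq b\leq n-1$. It \emph{owns} the edges whose head lies in $W$. Relative to $W$, we define, for $U\subseteq W$,
\[
\mu(U):=x(U,V\setminus W)\quad\text{and}\quad d(U):=x(U,W\setminus U).
\]
Then $\mu(W)=2$. Also, $\mu(U)$ is the probability that $P$ enters $W$ at a vertex of $U$ plus the probability that it leaves $W$ at a vertex of $U$. If the part of $P$ in $W$ is not contained in $U$, then it has at least as many edges between $U$ and $W\setminus U$ as it has ends in $U$. Taking expectations, we obtain
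\begin{equation}\label{eq:stay}
\mu(U)\leq2\Pr[P\cap W\subseteq U]+d(U).
\end{equation}

We call $W$ \emph{splittable} if there is a set $U\subseteq W$ with
\[
\mu(U)\geq\tfrac14,\qquad\mu(W\setminus U)\geq\tfrac14,\qquad d(U)\leq\tfrac18.
\]
In this case, by~\eqref{eq:stay}, each of the events $P\cap W\subseteq U$ and $P\cap W\subseteq W\setminus U$ has probability at least $1/16$. In particular, a window that ends with the single vertex of $L_{n-1}$ is not splittable. We can therefore partition $L_1\cup\dots\cup L_{n-1}$ from left to right into windows $W_1,\dots,W_m$, each time choosing the shortest window that is not splittable.

The first lemma uses that the windows are as short as possible.

\begin{lemma}\label{lem:two}
The edges owned by $W_i$ are covered by two sets, each of which is avoided by $P$ with probability at least $1/16$.
\end{lemma}

\begin{proof}
Let $W_i=L_a\cup\dots\cup L_b$. Suppose first that $a=b$, so that $W_i$ owns exactly $E_a$. Collect edges of $E_a$ one at a time until they carry at least $1/4$. They then carry less than $3/4$, since $x_e\leq1/2$. As $P$ uses exactly one edge of $E_a$, it avoids each of the two parts with probability at least $1/4$.

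If $a<b$, then $W':=W_i\setminus L_b$ is splittable by some set $U$. Every edge owned by $W_i$ has an endpoint in $W'$. Take the owned edges with an endpoint in $U$ and those with an endpoint in $W'\setminus U$. The path avoids the first set if $P\cap W'\subseteq W'\setminus U$, and it avoids the second set if $P\cap W'\subseteq U$.
\end{proof}

The second lemma uses that the windows are not splittable.

\begin{lemma}\label{lem:hub}
Every window $W_i$ contains a set $Q_i$ with $\mu(W_i\setminus Q_i)<1/4$ such that, for every partition of $Q_i$ into sets $A$ and $B$,
\begin{equation}\label{eq:linked}
\min\{x(A,V\setminus Q_i),\ x(B,V\setminus Q_i)\}\leq11\,x(A,B).
\end{equation}
\end{lemma}

\begin{proof}
Among the sets $N\subseteq W_i$ with $\mu(N)<1/4$, choose one that minimizes $d(N)-\mu(N)/8$. Comparing with the empty set shows that $d(N)<1/32$. Let $Q_i:=W_i\setminus N$, and consider a partition of $Q_i$ with $\mu(A)\leq\mu(B)$. Then $\mu(A)\leq1$ and $\mu(B)\geq7/8$. We have
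\[
x(A,B)-x(A,N)=d(A\cup N)-d(N).
\]
If $\mu(A\cup N)<1/4$, the right-hand side is at least $\mu(A)/8$ by the choice of $N$. Otherwise, $d(A\cup N)>1/8$ because $W_i$ is not splittable, and the right-hand side exceeds $3/32\geq\frac3{32}\mu(A)$. In both cases,
\[
x(A,B)\geq\tfrac3{32}\bigl(x(A,N)+\mu(A)\bigr)=\tfrac3{32}\,x(A,V\setminus Q_i).\qedhere
\]
\end{proof}

The \emph{hubs} are the sets $Q_1,\dots,Q_m$ together with $Q_0:=\{s\}$ and $Q_{m+1}:=\{t\}$. The edges from one window to the next carry a total flow of $1$, so Lemma~\ref{lem:hub} implies
\begin{equation}\label{eq:line}
x(Q_k,Q_{k+1})\geq\tfrac12\quad\text{for all }k\in\{0,\dots,m\}.
\end{equation}
As usual for well-linked sets (cf.~\cite{Chuzhoy}), we can treat intact hubs as single vertices.

\begin{lemma}\label{lem:contract}
Let $D\subseteq E$, and let $\mathcal Q$ be a family of hubs, none of which contains both endpoints of an edge in $D$. For every $s$-$t$-cut $U$, there is an $s$-$t$-cut $U'$ that splits no hub in $\mathcal Q$ and satisfies $x(\delta(U')\setminus D)\leq11\,x(\delta(U)\setminus D)$.
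\end{lemma}

\begin{proof}
For each hub $Q\in\mathcal Q$ that is split by $U$, take the one of the two parts that attains the minimum in~\eqref{eq:linked}, and move it to the other side of the cut. Let $U'$ be the result. No edge of $\delta(U')$ lies inside a hub of $\mathcal Q$. Each such edge either belongs to $\delta(U)$ or joins a moved part to the outside of its hub. By~\eqref{eq:linked}, the edges of the second kind carry at most $11$ times as much as the edges of $\delta(U)$ inside the hubs of $\mathcal Q$, and the latter are not in $D$.
\end{proof}

\subsection{Plateaus}

We now leave the network aside and consider weighted intervals. Suppose that the intervals cover a typical point with constant total weight. We show that the weights can be lowered so that the coverage becomes \emph{exactly} the same on a set of constant measure. Exactness matters here, because any discrepancy would be flow that has to pass through a destroyed hub. All intervals are of the form $[\alpha,\beta)$, and $|\cdot|$ denotes Lebesgue measure.

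\begin{lemma}\label{lem:plateau}
Let $\mathcal I$ be a finite family of non-empty intervals in $[0,1)$ with weights $h_I\geq0$ such that
\[
\sum_Ih_I\mathbf 1_I\leq1\quad\text{and}\quad\sum_Ih_I|I|\geq a>0.
\]
Then there are numbers $z_I\in[0,h_I]$ and $c\geq2^{-14}a$ such that $\sum_Iz_I\mathbf 1_I=c$ on a set of measure at least $2^{-16}a$.
\end{lemma}

\begin{proof}
We group the intervals into bundles and fill up to level $c$ greedily, starting with the long ones. Some randomly chosen cells are protected from the endpoints of longer intervals. The coverage stays constant on these cells, so that their own bundles can complete the plateau.

\paragraph{Step 1: Bundles.}
The \emph{scale} of $I$ is the power of two $\lambda$ with $\lambda/4<|I|\leq\lambda/2$. Keep only the intervals in one residue class of $\log_2\lambda$ modulo $3$, chosen such that they contribute at least $a/3$ to $\sum h_I|I|$. Let $\lambda_0$ be their largest scale. For a shift $\tau$, the \emph{cells} are the intervals $\tau+[k\lambda,(k+1)\lambda)$ with $k\in\mathbb Z$ and $\lambda\in\{\lambda_0,\lambda_0/8,\lambda_0/8^2,\dots\}$. Each cell has eight children.

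Assign an interval to the cell that contains it and whose length is its scale, if there is one. For $\tau$ uniform in $[0,\lambda_0)$, each interval is assigned with probability at least $1/2$. We fix $\tau$ such that the assigned intervals contribute at least $a/6$.

Every interval assigned to a cell $A$ contains a child of $A$, since it is longer than $|A|/4$. Let $A^*$ be a child for which the intervals that are assigned to $A$ and contain $A^*$ have the largest total weight. These intervals form the \emph{bundle} of $A$, and we denote their weight by $h(A)$. The bundle holds at least an eighth of the weight assigned to $A$, and $|A|\geq2|I|$ for every interval assigned to $A$. Hence $\sum_Ah(A)|A|\geq a/24$. We set $z_I:=0$ for all intervals outside of bundles.

\paragraph{Step 2: Truncation.}
Going from large cells to small ones, define
\[
g(A):=\min\Bigl\{h(A),\ 1-\sum_{A'\supsetneq A}g(A')\Bigr\}.
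\]
Scale down the weights in the bundle of $A$ so that they sum to $g(A)$. From now on, the weight of an interval refers to the scaled value. By construction,
\begin{equation}\label{eq:chain}
\sum_{A\ni v}g(A)\leq1\quad\text{for all }v\in\R.
\end{equation}
Let $\mathcal A$ consist of the maximal cells with $g(A)<h(A)$. These cells are disjoint, and~\eqref{eq:chain} is tight on them, so $\sum_{A\in\mathcal A}|A|\leq\sum_Ag(A)|A|$. For every cell $A$, we have
\[
\sum_{A'\subseteq A}h(A')|A'|=8\sum_{A'\subseteq A}h(A')|(A')^*|\leq8\int_A\sum_Ih_I\mathbf 1_I\leq8|A|.
\]
Since $g$ and $h$ agree on all cells not contained in a member of $\mathcal A$, it follows that $\sum_Ah(A)|A|\leq9\sum_Ag(A)|A|$. Therefore,
\[
\Gamma:=\sum_Ag(A)|A^*|\geq\frac a{24\cdot9\cdot8}=\frac a{1728}.
\]
We set $c:=\Gamma/7\geq2^{-14}a$.

Let $T(A)$ be the total weight of the intervals that belong to the bundle of a proper ancestor of $A$ and have an endpoint in the interior of $A$. An endpoint lies in at most one cell of each length. Thus,
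\begin{equation}\label{eq:T}
\sum_AT(A)|A^*|\leq\frac18\sum_{A'}g(A')\cdot2\sum_{j\geq1}\frac{|A'|}{8^j}=\frac27\,\Gamma.
\end{equation}

\paragraph{Step 3: Greedy filling.}
\emph{Mark} each cell $A$ independently with probability $g(A)/10$. An interval in the bundle of $A$ is \emph{blocked} if one of its endpoints lies in the interior of a marked proper subcell of $A$. By~\eqref{eq:chain}, this happens with probability at most $1/5$. Let $g'(A)$ be the weight of the unblocked intervals in the bundle of $A$. Then $g'(A)\leq g(A)$ and $\mathbb E[g'(A)]\geq\frac45g(A)$.

We maintain a function $r$ that is initially equal to $c$ everywhere, and we process the cells with $g(A)>0$ in order of non-increasing length. For a cell $A$, choose values $z_I$ for its bundle that vanish on blocked intervals, do not exceed the weights, and sum to
\[
\min\Bigl\{g'(A),\ \min_{v\in A}r(v)\Bigr\}.
\]
Then subtract the corresponding sum $\sum z_I\mathbf 1_I$ from $r$. The function $r$ never increases and stays non-negative. On $A^*$, it drops by exactly the displayed amount.

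When $A$ is about to be processed, only the bundles of its ancestors have changed $r$ on $A$. At that time, the values of $r$ on $A$ therefore differ by at most $T(A)$. If $A$ is marked, then $r$ is even constant on $A$. It remains to show that the final function $r$ vanishes on a large set.

\paragraph{Step 4: Analysis at a point.}
Fix $v\in[0,1)$. Let $A_1\supsetneq\dots\supsetneq A_\ell$ be the cells with $g(A_i)>0$ and $v\in A_i^*$. Note that $A_{i+1}\subseteq A_i^*$. Define
\[
R_1:=c\quad\text{and}\quad R_{i+1}:=\max\{R_i-g'(A_i),\ T(A_i)\}.
\]
We claim that $r\leq R_i$ on $A_i$ when this cell is about to be processed. This is clear for $i=1$. When $A_i$ is processed, $r$ drops on $A_i^*$ either by $g'(A_i)$ or by its minimum over $A_i$. In the second case, at most $T(A_i)$ remains. The claim follows by induction.

Call $i$ \emph{ready} if $R_i\leq g'(A_i)$. If $i$ is ready and $A_i$ is marked, then $r$ is constant on $A_i$ and at most $g'(A_i)$, so processing $A_i$ makes $r(v)=0$.

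We have $R_{i+1}\leq R_i+T(A_i)$ for all $i$, and $R_{i+1}\leq R_i-g'(A_i)+T(A_i)$ if $i$ is not ready. Summing these inequalities and using $R_{\ell+1}\geq0$ shows that the values $g'(A_i)$ of the indices that are not ready sum to at most $c+\sum_iT(A_i)$. Hence
\begin{equation}\label{eq:ready}
\sum_{i\text{ ready}}g(A_i)\geq\sum_{i=1}^\ell g'(A_i)-c-\sum_{i=1}^\ell T(A_i).
\end{equation}

Crucially, whether $i$ is ready does not depend on the mark of $A_i$. Indeed, readiness is determined by $g'(A_1),\dots,g'(A_i)$. The last of these values depends only on the marks of proper subcells of $A_i$. For $j<i$, the intervals in the bundle of $A_j$ contain $A_j^*\supseteq A_i$, so they have no endpoint in the interior of $A_i$.

Write $g_v:=\sum_ig(A_i)\leq1$ and $T_v:=\sum_iT(A_i)$. We apply Bonferroni's inequality to the events that $i$ is ready and $A_i$ is marked. For the final function $r$, it gives
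\begin{align*}
\Pr[r(v)=0]&\geq\sum_i\frac{g(A_i)}{10}\Pr[i\text{ is ready}]-\sum_{i<j}\frac{g(A_i)g(A_j)}{100}\\
&\overset{\eqref{eq:ready}}{\geq}\frac1{10}\Bigl(\frac45g_v-c-T_v\Bigr)-\frac{g_v}{200}=\frac1{10}\Bigl(\frac34g_v-c-T_v\Bigr).
\end{align*}
The integral of $g_v$ over $[0,1)$ is $\Gamma$, and that of $T_v$ is at most $\frac27\Gamma$ by~\eqref{eq:T}. The expected measure of the set where $r$ vanishes is thus at least
\[
\frac1{10}\Bigl(\frac34-\frac17-\frac27\Bigr)\Gamma\geq\frac\Gamma{32}\geq2^{-16}a.
\]
Some choice of marks attains this bound.
\end{proof}

We need the following discrete version, in which no used interval ends on the plateau. Let $[m]:=\{1,\dots,m\}$.

\begin{corollary}\label{cor:plateau}
Let $\omega_k\geq0$ for $k\in[m]$ with $\omega([m])>0$. Let $h_{ij}\geq0$ for $0\leq i<j\leq m+1$ satisfy
\[
\frac1{16}\leq\sum_{i<k<j}h_{ij}\leq1\quad\text{for all }k\in[m].
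\]
Then there are a set $Z\subseteq[m]$ with $\omega(Z)\geq2^{-23}\omega([m])$, a number $c\geq2^{-21}$, and numbers $z_{ij}\in[0,h_{ij}]$ such that
\begin{enumerate}
\item[(i)] $z_{ij}=0$ if $i\in Z$ or $j\in Z$, and
\item[(ii)] $\sum_{i<k<j}z_{ij}=c$ for all $k\in Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Normalize $\omega([m])=1$. Put each $k\in[m]$ into a set $Y$ independently with probability $1/3$. For $i<k<j$, we have $k\in Y$ and $i,j\notin Y$ with probability at least $4/27$. Hence there is a choice of $Y$ with
\[
\sum_{k\in Y}\omega_k\sum_{\substack{i<k<j\\ i,j\notin Y}}h_{ij}\geq\frac4{27}\cdot\frac1{16}\geq2^{-7}.
\]
Represent the elements $k\in Y$, in increasing order, by consecutive intervals $J_k\subseteq[0,1)$ of length $\omega_k$. Represent each pair with $i,j\notin Y$ by the union of the $J_k$ with $i<k<j$, and give this interval weight $h_{ij}$. Apply Lemma~\ref{lem:plateau} with $a=2^{-7}$ to the non-empty ones among these intervals, and set $z_{ij}:=0$ for all other pairs. The resulting coverage is constant on each $J_k$ and zero elsewhere. Let $Z$ consist of those $k\in Y$ for which $J_k$ is non-empty and has coverage $c$.
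\end{proof}

\subsection{Choosing the edges to delete}

It remains to combine the two steps.

\begin{proof}[Proof of Theorem~\ref{thm:thinning}]
An edge is a \emph{core edge} if each of its endpoints lies in a hub. We distinguish two cases.

\paragraph{Case 1: The core edges have weight at most $w(E)/2$.}
Let $D$ consist of all other edges. An $s$-$t$-cut that splits no hub separates two consecutive hubs, and so contains core edges that carry at least $1/2$ by~\eqref{eq:line}. By Lemma~\ref{lem:contract}, every $s$-$t$-cut $U$ satisfies $x(\delta(U)\setminus D)\geq1/22$, which proves~\eqref{eq:goal}.

\paragraph{Case 2: The core edges have weight more than $w(E)/2$.}
For $k\in[m]$, take the two sets from Lemma~\ref{lem:two} and intersect both with the core edges owned by $W_k$. Let $X_k$ be the heavier of the two intersections, and let $\omega_k:=w(X_k)$. Every edge of positive weight is owned by a window, so $\omega([m])\geq w(E)/4$.

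We say that $P$ \emph{stops} at $k\in[m]$ if it uses an edge of $X_k$. By convention, it also stops at $0$ and at $m+1$. If $P$ stops at $k$, then it visits $Q_k$, because the edges of $X_k$ have their heads in $Q_k$. Let $h_{ij}$ be the probability that $i<j$ are consecutive stops of $P$. By Lemma~\ref{lem:two},
\[
\sum_{i<k<j}h_{ij}=\Pr[P\text{ does not stop at }k]\in\bigl[\tfrac1{16},1\bigr]\quad\text{for all }k\in[m].
\]
Let $Z$, $c$ and $z$ be given by Corollary~\ref{cor:plateau}, and let $D:=\bigcup_{k\in Z}X_k$. Then $w(D)\geq2^{-25}w(E)$.

The edges inside a hub $Q_k$ are owned by $W_k$, so the hubs with $k\notin Z$ are intact. Let $U$ be an $s$-$t$-cut that splits none of these hubs. By Lemma~\ref{lem:contract}, it suffices to show that $x(\delta(U)\setminus D)\geq2^{-21}$, since $2^{-21}/11\geq\eps$.

For $k\notin Z$, let $\sigma_k:=1$ if $Q_k\subseteq U$, and $\sigma_k:=0$ otherwise. For $k\in Z$, let $\sigma_k:=0$. We have $\sigma_0=1$ and $\sigma_{m+1}=0$. If $\sigma_k\neq\sigma_{k+1}$ for some $k$ with $k,k+1\notin Z$, then all edges between $Q_k$ and $Q_{k+1}$ lie in $\delta(U)\setminus D$, and we are done by~\eqref{eq:line}. We may thus assume that $\sigma_k\neq\sigma_{k+1}$ implies $k\in Z$ or $k+1\in Z$. For every such $k$, properties (i) and (ii) give $\sum_{i\leq k<j}z_{ij}=c$. Consequently,
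\begin{equation}\label{eq:telescope}
\sum_{i<j}z_{ij}(\sigma_i-\sigma_j)=\sum_{k=0}^m(\sigma_k-\sigma_{k+1})\sum_{i\leq k<j}z_{ij}=c\,(\sigma_0-\sigma_{m+1})=c.
\end{equation}

Now let $i,j\notin Z$ be consecutive stops of $P$ with $\sigma_i\neq\sigma_j$. Consider the segment of $P$ from its last vertex in $Q_i$ to its first vertex in $Q_j$. This segment contains an edge of $\delta(U)$. It avoids $D$, because it can meet $X_k$ only for $i\leq k\leq j$, and $P$ does not stop strictly between $i$ and $j$. The segments for different pairs of consecutive stops are edge-disjoint. Since $x(\delta(U)\setminus D)$ is the expected number of edges of $P$ in $\delta(U)\setminus D$, we conclude that
\[
x(\delta(U)\setminus D)\geq\sum_{\substack{i<j\\ i,j\notin Z}}h_{ij}|\sigma_i-\sigma_j|\geq\sum_{i<j}z_{ij}(\sigma_i-\sigma_j)\overset{\eqref{eq:telescope}}{=}c\geq2^{-21}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lb}

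The two-element instance from~\cite{DKLW} shows that the start-up phase in Theorem~\ref{thm:main} cannot be avoided. We include the argument for completeness.

\begin{theorem}\label{thm:lb}
For both objectives and all $0<v_0\leq M$, there is an instance with these parameters in which no incremental solution is better than $(M/v_0)$-competitive.
\end{theorem}

\begin{proof}
Join $s$ and $t$ by edges $e_1,e_2$ of weights $1$ and $2$. Choose their capacities or resistances such that $f(\{e_1\})=v_0$ and $f(\{e_2\})=M$. A solution that starts with $e_2$ has value $0$ for budget $1$, while $f^*(1)=v_0$. A solution that starts with $e_1$ has value $v_0$ for budget $2$, while $f^*(2)=M$.
\end{proof}

Together, Theorems~\ref{thm:ub} and~\ref{thm:lb} prove Theorem~\ref{thm:main}.

\section{Application to switched flows}\label{sec:planar}

We now define switched flows formally. Let $\psi(z):=\sgn(z)|z|^r$ for some $r>0$. Every edge has a resistance $\beta(e)>0$ and a capacity $u(e)\in[1,M]$. If $T\subseteq E$ connects $s$ and $t$, then for each value there is a unique flow $x$ on $T$ that admits potentials $p$ with $\Delta_ep=\beta(e)\psi(x_e)$ for all $e\in T$. This \emph{physical flow} is the minimizer of the energy $\sum_{e\in T}\beta(e)|x_e|^{r+1}$ among all flows on $T$ of that value, and it scales linearly with the value. Let $f(S)$ be the largest value of a physical flow on a set $T\subseteq S$ that respects the capacities, and let $f(S):=0$ if $S$ does not connect $s$ and $t$. For parallel edges, this is the objective of~\cite{DKLW} for the potential loss $\psi$.

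Theorem~\ref{thm:thinning} does not suffice here, because the physical flow on the thinned network may overload an edge. In the plane, we can keep a strip between two flow lines and control the physical flow by a maximum principle.

\begin{lemma}\label{lem:planar}
Let $G$ be $s$-$t$-planar, and let $F:=f(S)\geq14M$. Then there is a set $S'\subseteq S$ with $w(S')\leq w(S)/4$ and $f(S')\geq F/(21M)$.
\end{lemma}

\begin{proof}
Let $x$ be a feasible physical flow of value $F$ on a connected set $T\subseteq S$. Embed $T$ in the plane together with a new edge between $s$ and $t$, and let $g_0,g_1$ be the two faces at the new edge. We name them such that the flows of value $v$ on $T$ correspond to the functions $\chi$ on the faces with $\chi(g_1)-\chi(g_0)=v$. The flow on an edge is the difference of $\chi$ across that edge, and $\chi$ is unique up to an additive constant.

Let $\chi$ correspond to $x$, with $\chi(g_0)=0$. For an edge $e$ at a face $g$, denote the face on its other side by $g_e$. Since $x$ minimizes the energy,
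\begin{equation}\label{eq:harmonic}
\sum_{e\text{ at }g}\beta(e)\,\psi\bigl(\chi(g)-\chi(g_e)\bigr)=0\quad\text{for all }g\notin\{g_0,g_1\}.
\end{equation}
If we sum~\eqref{eq:harmonic} over a non-empty set $K$ of faces other than $g_0,g_1$, only the edges between $K$ and its complement remain. There is at least one such edge, because the dual graph is connected.

Choose $a\in[0,6F/7]$, and let $b:=a+F/7$. A face is \emph{low} if $\chi\leq a$, \emph{high} if $\chi\geq b$, and \emph{middle} otherwise. Let $S'$ consist of the edges of $T$ whose two faces are neither both low nor both high. Across an edge, $\chi$ changes by at most $M$. For uniformly random $a$, an edge therefore belongs to $S'$ with probability at most $(M+F/7)/(6F/7)\leq1/4$. We fix $a$ such that $w(S')\leq w(S)/4$.

The low faces are connected in the dual graph. Otherwise, summing~\eqref{eq:harmonic} over a component of low faces that misses $g_0$ would leave only negative terms. Likewise, the high faces are connected. Hence the flows of value $F/7$ on $S'$ correspond exactly to the functions that equal $a$ on all low faces and $b$ on all high faces. Let $\chi'$ be the one of least energy. It describes the physical flow $y$ on $S'$, and it satisfies~\eqref{eq:harmonic} at all middle faces.

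We claim that $|\chi'-\chi|\leq M$ on all middle faces and their neighbors. For a low or high neighbor of a middle face, this holds because $\chi$ changes by at most $M$ across an edge. Suppose that the set $K$ of middle faces with $\chi'-\chi>M$ is non-empty. For every edge $e$ between $g\in K$ and $g_e\notin K$, we then have $\chi'(g)-\chi'(g_e)>\chi(g)-\chi(g_e)$. As $\psi$ is strictly increasing, the sums of~\eqref{eq:harmonic} over $K$ for $\chi$ and for $\chi'$ cannot both vanish, which is a contradiction. The case $\chi'-\chi<-M$ is symmetric.

Since $b-a>M$, every edge of $S'$ lies at a middle face. The claim thus gives $|y_e|\leq|x_e|+2M\leq3Mu(e)$. Therefore, $y/(3M)$ is a feasible physical flow on $S'$ of value $F/(21M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Every $s$-$t$-path has value at least $1$, so $v_0\geq1$. Let $\pi$ be the solution of $\alg$. If $0<f^*(C)<14M$, then $f(\pi(C))\geq1$ by Lemma~\ref{lem:doubling}. If $f^*(C)\geq14M$, then Lemmas~\ref{lem:doubling} and~\ref{lem:planar} give $f(\pi(C))\geq f^*(C/4)\geq f^*(C)/(21M)$. For the lower bound, use the instance of Theorem~\ref{thm:lb} with capacities $1$ and $M$.
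\end{proof}

\begin{remark}
For classical flows on $s$-$t$-planar graphs, truncating $\chi$ to $[a,b]$ already yields a feasible flow of value $F/7$ on $S'$. On these graphs, Theorem~\ref{thm:main} therefore holds for Example~\ref{ex:classical} with $\rho=14$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arora}
S.~Arora.
\newblock Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\newblock {\em J. ACM}, 45(5):753--782, 1998.

\bibitem{BK}
A.~A. Bencz\'ur and D.~R. Karger.
\newblock Randomized approximation schemes for cuts and flows in capacitated graphs.
\newblock {\em SIAM J. Comput.}, 44(2):290--319, 2015.

\bibitem{BDGH}
A.~Bernstein, Y.~Disser, M.~Gro{\ss}, and S.~Himburg.
\newblock General bounds for incremental maximization.
\newblock {\em Math. Program.}, 191:953--979, 2022.

\bibitem{BBBCDL}
M.~Bienkowski, J.~Blikstad, J.~Byrka, M.~Costa, Y.~Disser, and A.~Lutz.
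\newblock Incremental submodular maximization: Better than greedy.
\newblock arXiv:2606.28558, 2026.

\bibitem{BKLPSS}
P.~B\"orner, M.~Klimm, A.~Lutz, M.~E. Pfetsch, M.~Skutella, and L.~Strubberg.
\newblock Valid cuts for the design of potential-based flow networks.
\newblock arXiv:2503.22327, 2025.

\bibitem{CCKK}
D.~Chakrabarty, C.~Chekuri, S.~Khanna, and N.~Korula.
\newblock Approximability of capacitated network design.
\newblock arXiv:1009.5734, 2010.

\bibitem{CLSWZ}
P.~H. Chan, L.~C. Lau, A.~Schild, S.~C.-w. Wong, and H.~Zhou.
\newblock Network design for $s$-$t$ effective resistance.
\newblock arXiv:1904.03219, 2019.

\bibitem{Chuzhoy}
J.~Chuzhoy.
\newblock On vertex sparsifiers with Steiner nodes.
\newblock In {\em Proceedings of STOC}, 2012. arXiv:1204.2844.

\bibitem{DKLW}
Y.~Disser, M.~Klimm, A.~Lutz, and D.~Weckbecker.
\newblock Fractionally subadditive maximization under an incremental knapsack constraint with applications to incremental flows.
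\newblock arXiv:2106.14454, 2021.

\bibitem{DKSW}
Y.~Disser, M.~Klimm, K.~Schewior, and D.~Weckbecker.
\newblock Incremental maximization via continuization.
\newblock In {\em Proceedings of ICALP}, 2023. arXiv:2305.01310.

\bibitem{DW}
Y.~Disser and D.~Weckbecker.
\newblock Incremental maximization for a broad class of objectives.
\newblock In {\em Proceedings of ESA}, LIPIcs 351, article 92, 2025.

\bibitem{GPSSS}
M.~Gro{\ss}, M.~E. Pfetsch, L.~Schewe, M.~Schmidt, and M.~Skutella.
\newblock Algorithmic results for potential-based flows: Easy and hard cases.
\newblock {\em Networks}, 73(3):306--324, 2019.

\bibitem{HS}
J.~Hartline and A.~Sharp.
\newblock Incremental flow.
\newblock {\em Networks}, 50(1):77--85, 2007.

\bibitem{Hassin}
R.~Hassin.
\newblock Maximum flow in $(s,t)$ planar networks.
\newblock {\em Inform. Process. Lett.}, 13(3):107, 1981.

\bibitem{KMS}
T.~Kalinowski, D.~Matsypura, and M.~W.~P. Savelsbergh.
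\newblock Incremental network design with maximum flows.
\newblock {\em Eur. J. Oper. Res.}, 242(1):51--62, 2015.

\bibitem{LNRW}
G.~Lin, C.~Nagarajan, R.~Rajaraman, and D.~P. Williamson.
\newblock A general approach for incremental approximation and hierarchical clustering.
\newblock {\em SIAM J. Comput.}, 39(8):3633--3669, 2010.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
\newblock Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem.
\newblock {\em Ann. of Math.}, 182(1):327--350, 2015.

\bibitem{Raecke}
H.~R\"acke.
\newblock Minimizing congestion in general networks.
\newblock In {\em Proceedings of FOCS}, 2002.

\bibitem{SW}
T.~Saranurak and D.~Wang.
\newblock Expander decomposition and pruning: Faster, stronger, and simpler.
\newblock In {\em Proceedings of SODA}, 2019.

\end{thebibliography}

\end{document}
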